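# The Price of Insisting on Full Effort in Dynamic Monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal pays to inspect the persistent quality of an agent who is rewarded through his reputation. Varas, Marinovic and Skrzypacz (2020) find the best policy among those that induce full effort after every history. I study the problem without that restriction. When inspections serve only to provide incentives, full effort is never optimal. As the discount rate $r$ vanishes, the best full-effort policy retains a constant loss, whereas the optimal loss is asymptotic to $Cr^{1/3}$. I compute $C$ and construct a policy that attains it. Without commitment, the optimal loss is of order $1/\log(1/r)$, and I compute this constant as well.

**Keywords:** Dynamic monitoring, Reputation, Inspections
**JEL:** C73, D82, D83, L15

## 1 Introduction

Many inspectors have little power to fine. Accreditation bodies, hygiene graders and product testers mainly publish what they find, and customers do the rest. Such an inspector has one further instrument: she can walk away. A producer whom nobody inspects has no reason to invest, and customers who understand this stop paying for quality. Withdrawal is a severe sanction, but it destroys the effort that oversight is meant to elicit. Should the inspector ever use it, and how much oversight can it replace?

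The benchmark theory of Varas, Marinovic and Skrzypacz (2020, henceforth VMS) does not answer this question. It considers policies under which the agent exerts full effort after every history, so an inspection matters to him only through the reputation it confers. To my knowledge, the problem without this restriction has remained open, even with linear payoffs.

I approach it with an idea from Achim and Knoepfle (2025), who study Markov equilibria of an approval game. In their analysis, the inspection rate needed to sustain effort falls with the gap between the agent's payoffs after passing and after failing. That gap is endogenous. At low trust, effort and oversight are complements, so a failure can be followed by recovery or by a self-enforcing breakdown, and breakdown widens the gap. I carry this mechanism to the VMS model and treat the prospect of breakdown as a stock for the principal to manage.

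**Results.** Theorem 1 shows that, with linear payoffs, the full-effort restriction is costly at every discount rate and every inspection cost. A remote threat of breakdown lowers the required inspection rate in many successive cycles, but is carried out at most once.

Theorem 2 solves the unrestricted problem to first order for patient players. The loss relative to contractible effort is asymptotic to
$$\Big(9c\,\bar a(1-\bar a)\,\frac{k^2}{(1-k)^2}\;r\Big)^{1/3},$$
where $c$ is the inspection cost, $k$ the effort cost and $\bar a$ the maximal effort. The best full-effort policy has a loss bounded away from zero. An asymptotically optimal policy keeps a score that rises with failures and falls with passes, and inspects at a rate inversely proportional to the square of the score.

Theorem 3 shows that, without commitment, the smallest equilibrium loss is asymptotic to $c\lambda/\log(1/r)$, where $\lambda$ is the rate of quality shocks. Theorem 4 extends the cube-root law to a principal who values information, provided that inspections are expensive relative to that value. I do not obtain the optimal policy in closed form at a fixed discount rate.

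Section 2 presents the model and Section 3 analyzes optimal monitoring. Sections 4 and 5 treat commitment and the value of information, and Section 6 concludes. Proofs are in the appendix.

**Literature.** The quality technology and the representation of effort incentives are due to Board and Meyer-ter-Vehn (2013). The model and the full-effort benchmark are those of VMS. Marinovic, Skrzypacz and Varas (2018) let the agent choose when to certify. Ball and Knoepfle (2023) time inspections so as to keep an agent working, and Achim and Knoepfle (2024) enforce maximal compliance with fines. Cetemen and Dilmé (2026) study the direction and intensity of monitoring when the agent can reshape the evidence. These papers do not solve the unrestricted VMS problem.

Conditioning on an agent's record to economize on audits goes back to Greenberg (1984) and Harrington (1988); see also Piskorski and Westerfield (2016) and Solan and Zhao (2021). In the present model neither inspections nor fines hurt the agent directly, so every sanction beyond the loss of reputation hurts the principal too. The reuse of a single punishment recalls Abreu, Milgrom and Pearce (1991), although here no information is withheld.

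My constructions use promised values (Spear and Srivastava, 1987). The lower bound in Theorem 2 uses a multiplier that is updated along the history, in the spirit of Marcet and Marimon (2019). Hörner and Takahashi (2016) obtain square-root convergence rates for repeated games with free public signals. A cube root also appears in online learning when feedback must be bought (Cesa-Bianchi, Lugosi and Stoltz, 2006). The lower bound in Theorem 3 builds on an observation in Lehrer and Solan (2018) and Achim and Knoepfle (2024): a player at her best equilibrium payoff cannot be rewarded for inspecting.

## 2 Model

**Players, actions, and state dynamics.** There is a principal, an agent and a competitive market. Time is continuous. Quality is $\theta_t\in\{0,1\}$, and $\theta_0$ is commonly known. The agent privately chooses effort $a_t\in[0,\bar a]$, where $0<\bar a<1$. Shocks arrive at Poisson rate $\lambda>0$. A shock at time $t$ sets quality to 1 with probability $a_t$ and to 0 otherwise.

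An inspection costs the principal $c>0$ and reveals current quality to everyone. The agent *passes* if quality is 1 and *fails* otherwise. His reputation $x_t$ is the public belief that $\theta_t=1$.

**Payoffs.** Both players discount at rate $r>0$. The agent's flow payoff is $x_t-ka_t$, with $k>0$. The principal's flow payoff is $x_t$; Section 5 allows a convex function of $x_t$. Write
$$\beta=\frac{\lambda}{r+\lambda},\qquad g=\beta-k,\qquad M=\frac kg,\qquad v=\bar a(1-\bar a).$$
I assume $g>0$, so effort is efficient. Limits as $r\to0$ hold the other parameters fixed, and then $M\to k/(1-k)$.

**Policies and reputation.** The principal may choose any filtration $\mathbb G$ of public signals independent of the quality shocks. For each finite sequence of past results, a *policy* specifies a $\mathbb G$-stopping time for the next inspection and a $\mathbb G$-progressive effort recommendation until then. Random inspection dates are included, since a signal can be an alarm that calls for an inspection.

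Inspection dates satisfy $0=T_0<T_1<\cdots$, may be infinite, and diverge almost surely whatever the agent does. I call $[T_n,T_{n+1})$ a *cycle* and write $\mathbb E_n$ for expectation given the public history at its start. Within a cycle, $\dot x_t=\lambda(a_t-x_t)$, where $a_t$ is the recommended effort. An inspection resets reputation to its result.

A policy is *incentive compatible* if following the recommendation is optimal in every cycle. The agent may observe his quality and condition deviations on it.

**Shortfall and loss.** Define the *shortfall* and the discounted number of inspections by
$$B_n=\mathbb E_n\int_{T_n}^\infty e^{-r(t-T_n)}(\bar a-a_t)\,dt\in[0,\bar a/r],\qquad N=\mathbb E\sum_{n\ge1}e^{-rT_n}.$$
Expected reputation equals expected quality, so the agent's continuation payoff at $T_n$ is
$$\frac{\theta_{T_n}}{r+\lambda}+g\Big(\frac{\bar a}{r}-B_n\Big).\tag{1}$$
With $B=\mathbb E B_0$, the principal's payoff is $\theta_0/(r+\lambda)+\beta(\bar a/r-B)-cN$. If effort were contractible, she would have $B=N=0$. Her *loss*, in flow terms, is therefore
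$$L=r(\beta B+cN).$$
Let $L^C(r)$ be the infimum of $L$ over incentive-compatible policies.

## 3 Optimal monitoring

### 3.1 The agent's problem: effort and the spread

Let $T$ be the next inspection date. The *spread* $s$ is the shortfall after failing at $T$ minus the shortfall after passing. By (1), passing is worth
$$\Delta=\frac1{r+\lambda}+gs$$
to the agent. The first term is the value of reputation, and the second comes from continuation play. Let $D_t$ be the expectation of $e^{-(r+\lambda)(T-t)}\Delta$ given the public history at $t$.

**Proposition 1.** *A policy is incentive compatible if and only if, almost everywhere in every cycle, $a_t=\bar a$ when $\lambda D_t>k$ and $a_t=0$ when $\lambda D_t<k$. In particular, a constant spread $s\ge0$ sustains full effort during a cycle with the constant inspection rate*
$$m(s)=\frac{m^*}{1+\lambda s},\qquad\text{where } m^*=(r+\lambda)M.\tag{2}$$

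Equation (2) is the counterpart of the equilibrium inspection rate in Achim and Knoepfle (2025). Two policies will serve as building blocks. In *breakdown*, there are no inspections and no effort, and the shortfall is $\bar a/r$. Under the *Poisson policy*, the agent always exerts full effort, inspections arrive at rate $m^*$, and the shortfall is 0. Both are incentive compatible.

### 3.2 The principal's problem: is full effort optimal?

Insisting on full effort forces every spread to be zero. This gives the VMS solution.

**Proposition 2 (VMS).** *Among incentive-compatible policies with full effort after every history, the Poisson policy is optimal. Its loss is $cm^*$.*

Now consider a *$K$-strike policy*. The agent starts on probation and exerts full effort. His first pass ends probation and starts the Poisson policy. If instead he fails the first $K$ inspections, breakdown follows. During probation, the principal inspects at the rate (2) that corresponds to the current spread.

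**Theorem 1 (Full effort is never optimal).** *For all parameters with $g>0$ and every integer $K>1/(c(r+\lambda))$, the $K$-strike policy is incentive compatible and its loss is strictly less than $cm^*$.*

The threat of breakdown creates an initial shortfall $B$, which costs the principal $\beta B$. The same threat creates a spread in each of the $K$ probation cycles, and each spread saves at least $\lambda B$ discounted inspections. For large $K$ the savings dominate, however cheap inspections are.

### 3.3 Characterization for patient players

The $K$-strike policy discards the threat after a single pass. It is better to conserve it. The following *score policy* tracks the normalized shortfall $d=rB_n$. Let $d_-=r^{9/20}$ and $d_+=r^{1/6}$. At the start of a cycle with score $d$ and last result $\theta$:

(a) If $d\in[d_-,d_+]$, the agent exerts full effort and the principal inspects at rate $m=m(\sigma/r)$, where $\sigma=d^2/(2Mv)$. After result $\theta'$ the score becomes
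$$d'=d\Big(1+\frac rm\Big)+\sigma(p-\theta'),\qquad p=\bar a+(\theta-\bar a)\frac{m+r}{m+r+\lambda}.\tag{3}$$

(b) If $d>d_+$, a public lottery triggers breakdown with probability $(d-d_+)/(\bar a-d_+)$. Otherwise the score is reset to $d_+$ and (a) applies.

(c) If $d<d_-$, a public lottery triggers breakdown with probability $d/\bar a$. Otherwise the Poisson policy is followed forever.

**Theorem 2 (Cube-root law).** *For either initial quality,*
$$\lim_{r\to0}\frac{L^C(r)}{r^{1/3}}=\Big(9cv\,\frac{k^2}{(1-k)^2}\Big)^{1/3}.$$
*For small $r$ the score policy is incentive compatible. Started at $d_0=(8cM^2vr/3)^{1/3}$, it attains this limit.*

Under (a), the inspection rate is approximately $2M^2vr/d^2$. A worse record thus brings fewer inspections with higher stakes. The leading term of the loss does not depend on $\lambda$, whereas the loss of the Poisson policy tends to $c\lambda k/(1-k)$.

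The lower bound behind the theorem also restricts all nearly optimal policies.

**Corollary 1.** *Along any family of incentive-compatible policies with $L/L^C(r)\to1$, forgone effort accounts in the limit for two thirds of the loss, and inspections for one third.*

### 3.4 Proof outline

**The policy.** By (2), the number of inspections is roughly inversely proportional to the spread. Large spreads make the score volatile, and a score near zero leaves no room for any spread. Under (3), in time units of $1/r$, the score behaves like a geometric Brownian motion with drift 1 and variance rate $1/2$. The resulting inspection cost is about $4cM^2vr/(3d_0^2)$. Adding the cost $d_0$ of the threat and minimizing gives the theorem.

**The bound.** To rule out all other policies, I attach a positive martingale $Q_n$ to the shortfall. It rises after passes and falls after failures. Incentive compatibility forces it to covary negatively with the shortfall. Since $Q_nB_n$ can never be negative, the initial shortfall must be large. The principal can erode this bound only by inspecting, which disperses $Q_n$. With increments of order $r^{1/3}Q_n^{2/3}$, each inspection erodes the bound by no more than it costs.

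## 4 The value of commitment

Suppose now that the principal cannot commit. Public lotteries are available only at the start of a cycle, so no public alarm can randomize on her behalf. In each cycle she privately draws the waiting time from a distribution $F$ on $(0,\infty]$. Effort is a function $a(t)$ of elapsed time, and continuation play is specified after every inspection date and result.

Let $\ell'(t)$ be the expected continuation value of $L/r$ after an inspection at $t$. Choosing date $t$ yields
$$\ell(t)=\beta\int_0^te^{-rz}(\bar a-a(z))\,dz+e^{-rt}\big(c+\ell'(t)\big).\tag{4}$$
A strategy profile is an *equilibrium* if, in every cycle, the agent's effort is optimal and $F$-almost every date minimizes (4). Let $L^N(r)$ be the infimum of the equilibrium losses.

**Theorem 3 (No commitment).** *For either initial quality, $\lim_{r\to0}L^N(r)\log(1/r)=c\lambda$.*

The equilibria that attain the limit answer every detectable deviation by the principal with breakdown, so they are sequentially rational off the path as well.

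Stakes are at most of order $1/r$, and the effect of effort fades at rate $\lambda$. The agent therefore works only if an inspection may come within about $\log(1/r)/\lambda$ units of time. At her best equilibrium payoff, the principal cannot be compensated for choosing that date. She does no better than if she inspected this often with certainty.

Even so, the loss vanishes. For patient players, the best equilibrium without commitment beats the best full-effort policy with commitment.

## 5 The value of information

VMS also allow the principal's flow payoff to be $u(x_t)$, with $u$ convex, so that inspections improve decisions. Let $u$ be convex and continuously differentiable on $[0,1]$, and restore commitment. Define
$$b=\frac{u(\bar a)-u(0)}{\bar a},\qquad I=\int_0^\infty\Big[\bar a\,u\big(\bar a+(1-\bar a)e^{-\lambda t}\big)+(1-\bar a)\,u\big(\bar a-\bar ae^{-\lambda t}\big)-u(\bar a)\Big]dt.$$
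Here $b$ is the cost of breakdown per unit of forgone effort, and $I$ is the informational value of an isolated inspection. Measure the loss against full effort with no inspections. Under the assumptions below, this is the optimum with contractible effort for small $r$.

**Theorem 4 (Informative inspections).** *If $b>0$ and $c\min\{\bar a,1-\bar a\}>I$, then*
$$\lim_{r\to0}\frac{L^C(r)}{r^{1/3}}=\Big(9b^2(c-I)\,v\,\frac{k^2}{(1-k)^2}\Big)^{1/3}.$$
*The score policy started at $d_0=\big(8(c-I)M^2vr/(3b)\big)^{1/3}$ attains this limit.*

In this range, the value of information changes the initial score and leaves the rest of the policy unchanged.

## 6 Conclusion

An inspector who cannot fine can economize on oversight by threatening to withdraw it. With linear payoffs, some use of this threat always improves on full effort. For patient players it removes almost the entire cost of monitoring, at a polynomial rate with commitment and a logarithmic rate without.

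The exact optimum at a fixed discount rate remains open, as does the case of convex payoffs with cheap inspections. The lower bounds are specific to the VMS information structure. They need not hold if the agent can file reports or the principal can conceal inspections.

## Appendix A: Proofs

For a cycle $[S,T)=[T_n,T_{n+1})$, write
$$\tau=T-S,\qquad \delta=e^{-r\tau},\qquad Y=\int_S^T\lambda e^{-\lambda(T-t)}a_t\,dt.$$
Terms multiplied by $\delta$ are zero when $T=\infty$. Conditional on the public signals, the probability of passing at $T$ is
$$x_{T-}=e^{-\lambda\tau}\theta_S+Y.\tag{5}$$

### A.1 Proof of Proposition 1

Let the agent use $a'$ during one cycle and conform afterwards. This affects neither the public signals, nor $T$, nor his reputation before $T$. By conditioning on the last shock before $T$, the probability of passing is given by (5) with $a_t$ replaced by the conditional mean of $a'_t$. His gain is therefore
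$$\mathbb E_n\int_S^Te^{-r(t-S)}(a'_t-a_t)\big(\lambda e^{-(r+\lambda)(T-t)}\Delta-k\big)dt=\mathbb E_n\int_S^Te^{-r(t-S)}(a'_t-a_t)(\lambda D_t-k)\,dt.$$
The equality holds because past shocks carry no information about future public signals.

No such deviation is profitable if and only if the stated condition holds. Payoffs are bounded and $T_n\to\infty$, so one-cycle deviations suffice.

With a constant rate $m$ and constant spread, $D_t=m\Delta/(m+r+\lambda)$. Since $\Delta-k/\lambda=g(1+\lambda s)/\lambda$, the equation $\lambda D_t=k$ gives (2). ∎

Taking $a'=0$ shows that every incentive-compatible policy satisfies
$$\mathbb E_n[\delta Y\Delta]\ \ge\ k\,\mathbb E_n\int_S^Te^{-r(t-S)}a_t\,dt.\tag{6}$$

### A.2 Proof of Proposition 2

Under full effort, $\Delta=1/(r+\lambda)$. Let $\rho=\mathbb E_n\delta$. Inequality (6) becomes
$$\Delta\,\mathbb E_n[\delta(1-e^{-\lambda\tau})]\ge k(1-\rho)/r.$$
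Taking expectations in $\lambda D_t\ge k$ and letting $t\downarrow S$ gives $\Delta\,\mathbb E_n[\delta e^{-\lambda\tau}]\ge k/\lambda$. Adding the two yields $\Delta\rho\ge k(1-\rho)/r+k/\lambda$, that is, $\rho\ge m^*/(m^*+r)$.

This holds in every cycle, so $N\ge m^*/r$. The Poisson policy attains equality. ∎

### A.3 Proof of Theorem 1

Define the probation cycles backwards, starting from $s_K=\bar a/r$. Given $s_j$, set
$$m_j=m(s_j),\qquad \rho_j=\frac{m_j}{m_j+r},\qquad s_{j-1}=\rho_j(1-p_j)s_j.$$
Here $p_j<1$ is given by (3) with $m=m_j$, and with $\theta=\theta_0$ for $j=1$ and $\theta=0$ otherwise. By (5), $\mathbb E[\delta\,\mathbf 1\{\text{fail}\}]=\rho_j(1-p_j)$ in cycle $j$.

A pass leads to shortfall zero. Thus $s_{j-1}$ is the shortfall at the start of cycle $j$, and $s_j$ is its spread. Proposition 1 gives incentive compatibility, and $B=s_0>0$.

Let $\pi_j=\prod_{i<j}\rho_i(1-p_i)$ be the discounted probability of reaching cycle $j$ of probation. Then $B=\pi_j\rho_j(1-p_j)s_j$ for every $j$. The inspection rate never exceeds $m^*$, and $m^*-m_j=\lambda s_jm_j$. Hence
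$$N\le\frac{m^*}r-\sum_{j=1}^K\pi_j\frac{m^*-m_j}{m_j+r}=\frac{m^*}r-\lambda\sum_{j=1}^K\pi_j\rho_js_j\le\frac{m^*}r-K\lambda B.$$
So $L\le cm^*-rB(cK\lambda-\beta)$, which is less than $cm^*$ when $K>1/(c(r+\lambda))$. ∎

### A.4 Proof of Theorem 2

The two bounds are stated in a form that also serves Theorem 4. Let $\nu=\bar a/(1-\bar a)$ and
$$w(x)=\min\Big\{\frac{x}{\nu(1-x)},\ \frac{\nu(1-x)}{x}\Big\}\in[0,1].$$

**Lemma 1.** *Fix any $b,\gamma>0$. As $r\to0$, uniformly over incentive-compatible policies,*
$$r\Big(bB+\gamma\,\mathbb E\sum_{n\ge1}e^{-rT_n}w(x_{T_n-})\Big)\ \ge\ (1-o(1))\,(9b^2\gamma M^2v\,r)^{1/3}.$$

*Proof.* **Step 1: a standardized result.** In a given cycle, put $x=x_{T-}$ and $w=w(x)$. By (5) and $Y\le\bar a(1-e^{-\lambda\tau})$,
$$Y\le x,\qquad Y\le\nu(1-x).$$
Let $\zeta=Y/x$ after a pass and $\zeta=-Y/(1-x)$ after a failure, with $\zeta=0$ if $Y=0$. Let $\hat{\mathbb E}$ average over the result, given the public signals up to $T$. With $\bar\nu=\max\{1,\nu\}$,
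$$\hat{\mathbb E}\zeta=0,\qquad \hat{\mathbb E}\zeta^2=\frac{Y^2}{x(1-x)}\le\nu w,\qquad \hat{\mathbb E}[\zeta B_{n+1}]=-Ys,\qquad |\zeta|\le\bar\nu,\qquad Y\le\bar\nu w.\tag{7}$$

**Step 2: the multiplier.** Fix $\varepsilon\in(0,1)$ and define
$$f(Q)=\int_0^Q\Big[\tfrac23(z+\varepsilon)^{-1/3}-\varepsilon\Big]^+dz.$$
This function is bounded and concave, with a Lipschitz derivative. It satisfies
$$f(Q)\le(Q+\varepsilon)^{2/3},\qquad f(Q)\le\varepsilon^{-1/3}Q,\qquad -f''(Q)\le\tfrac29(Q+\varepsilon)^{-4/3}\ \text{ a.e.}$$
Set
$$\alpha=(1-\varepsilon)\Big(\frac{9\gamma r}{M\bar a\nu}\Big)^{1/3},\qquad H(Q)=\frac{M\bar a\,\alpha}{r}f(Q).$$
Let $Q_0=b$, $\eta_n=\alpha f(Q_n)$ and $Q_{n+1}=Q_n+\eta_n\zeta$. Since $\alpha\to0$, for all small $r$ and every policy,
$$|Q_{n+1}-Q_n|\le\varepsilon Q_n,\qquad M\eta_n\le Q_n,\qquad \frac{\eta_nY}{(r+\lambda)g}\le\varepsilon\gamma w.\tag{8}$$
In particular, $Q_n>0$. Every $z$ between $Q_n$ and $Q_{n+1}$ satisfies $z+\varepsilon\ge(1-\varepsilon)(Q_n+\varepsilon)$. Taylor's formula and (7) then give
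$$\hat{\mathbb E}H(Q_{n+1})-H(Q_n)\ \ge\ -\frac{M\bar a\nu\alpha^3}{9r(1-\varepsilon)^{4/3}}\,w\ \ge\ -(1-\varepsilon)\gamma w.\tag{9}$$

**Step 3: the recursion.** By the definition of the shortfall and (7),
$$Q_nB_n=\mathbb E_n\Big[Q_n\int_S^Te^{-r(t-S)}(\bar a-a_t)\,dt+\delta\big(Q_{n+1}B_{n+1}+\eta_nYs\big)\Big].$$
Substituting $\Delta=1/(r+\lambda)+gs$ into (6) gives
$$\mathbb E_n[\delta Ys]\ge M\,\mathbb E_n\int_S^Te^{-r(t-S)}a_t\,dt-\frac{\mathbb E_n[\delta Y]}{(r+\lambda)g}.$$
The number $\eta_n$ is known at the start of the cycle. By (8), $Q_n(\bar a-a_t)+M\eta_na_t\ge M\bar a\eta_n=rH(Q_n)$. Therefore
$$Q_nB_n\ge\mathbb E_n\big[(1-\delta)H(Q_n)+\delta(Q_{n+1}B_{n+1}-\varepsilon\gamma w)\big].$$
With $J_n=Q_nB_n-H(Q_n)$, inequality (9) turns this into
$$J_n\ge\mathbb E_n[\delta(J_{n+1}-\gamma w)].$$
Since $J_n\ge-\sup H$ and $T_n\to\infty$, iteration yields
$$bB+\gamma\,\mathbb E\sum_{n\ge1}e^{-rT_n}w(x_{T_n-})\ge H(b).$$
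Finally, $\bar a^2/\nu=v$, so $rH(b)=(1-\varepsilon)f(b)(9\gamma M^2vr)^{1/3}$. As $\varepsilon\to0$, $f(b)\to b^{2/3}$. ∎

**Lemma 2.** *Start the score policy at $d_0$, where $d_0/r^{1/3}$ has a positive finite limit. For small $r$ it is incentive compatible and $rB=d_0$. Let $N_1$ and $N_2$ be the discounted numbers of inspections under rule (a) and after rule (c), respectively. Then*
$$rN_1\le(1+o(1))\frac{4M^2v\,r}{3d_0^2},\qquad rN_2=o(r^{1/3}).$$

*Proof.* Put $y=r/m$ and $z=\sigma/d$. Uniformly on $[d_-,d_+]$, we have $\sigma/r\to\infty$. Hence $m\to0$, $p\to\bar a$, and
$$y=\frac{r+\lambda\sigma}{(r+\lambda)M}=(1+o(1))\frac{d^2}{2M^2v}\to0,\qquad z^2p(1-p)=(1+o(1))\frac y2.$$
In particular, $d'\in(0,\bar a)$ for small $r$.

Under (a), $\mathbb E\delta=1/(1+y)$ and $\mathbb E[\delta\theta']=p/(1+y)$. Thus $\mathbb E[\delta d']=d$. The lotteries (b) and (c) preserve the mean score, when breakdown is assigned score $\bar a$ and the Poisson policy score 0.

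The score and the true normalized shortfall are therefore bounded solutions of the same recursion. Its discount factor is at most $m^*/(m^*+r)<1$, so they coincide. The spread under (a), averaged over subsequent lotteries, is thus $\sigma/r$. Proposition 1 gives incentive compatibility.

Write $d'=d(1+y+z(p-\theta'))$. For fixed $q>0$, a second-order expansion gives, uniformly on $[d_-,d_+]$,
$$\mathbb E[\delta\,(d')^{-q}]=d^{-q}\Big[1-(q+1)\Big(1-\frac q4\Big)y+o(y)\Big].\tag{10}$$
Fix $\varepsilon>0$ and define
$$\Phi_1(d)=(1+\varepsilon)\frac{4M^2v\,r}{3d^2},\qquad \Phi_2(d)=m^*\Big(\frac{d_-}d\Big)^3,\qquad \Psi_i(d)=\Phi_i(d)+|\Phi_i'(d_+)|\,d.$$
Apply (10) with $q=2$ and $q=3$, and use $\mathbb E[\delta d']=d$. For small $r$, on $[d_-,d_+]$,
$$\Psi_1(d)\ge r+\mathbb E[\delta\Psi_1(d')],\qquad \Psi_2(d)\ge\mathbb E[\delta\Psi_2(d')].$$
Each $\Psi_i$ is positive and minimized at $d_+$, so lottery (b) cannot raise it. For $d<d_-$, no inspections under (a) remain, and the remaining value of $rN_2$ is at most $m^*\le\Psi_2(d)$. Iterating gives $rN_i\le\Psi_i(d_0)$.

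To conclude, $\Phi_i'(d_+)\to0$ for $i=1,2$, and $\Phi_2(d_0)=O(r^{7/20})=o(r^{1/3})$. As $\varepsilon$ was arbitrary, the bounds follow. ∎

Since $w\le1$ and $\beta\to1$, Lemma 1 with $\gamma=c$ and any $b<1$ gives the lower bound in Theorem 2. By Lemma 2, the score policy has
$$L\le d_0+(1+o(1))\frac{4cM^2vr}{3d_0^2}.$$
At $d_0=(8cM^2vr/3)^{1/3}$, the right side is $(1+o(1))\tfrac32d_0=(1+o(1))(9cM^2vr)^{1/3}$. ∎

### A.5 Proof of Corollary 1

Let $(X,Z)$ be a limit point of $(rB,\,rcN)/(9cM^2vr)^{1/3}$. Then $X+Z=1$. Lemma 1 with $b=1$ and $\gamma=tc$ gives $X+tZ\ge t^{1/3}$ for all $t>0$. Equality holds at $t=1$, so differentiating there gives $Z=1/3$. ∎

### A.6 Proof of Theorem 3

Write $\Lambda=\log(1/r)$. For $\sigma\ge0$, let
$$\tau(\sigma)=\frac1{r+\lambda}\log\Big[\frac\lambda k\Big(\frac1{r+\lambda}+\frac{g\sigma}r\Big)\Big].$$
A sure inspection with spread $\sigma/r$ sustains full effort for exactly $\tau(\sigma)$ units of time before it. Note that $\tau(0)\to\lambda^{-1}\log(1/k)>0$.

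**Lower bound.** Let $\ell_*$ be the infimum of $L/r$ over all equilibria and both initial qualities. Put $\bar\tau=\tau(\bar a)$, so that $\bar\tau\sim\Lambda/\lambda$. Consider a cycle after its opening lottery, and let $t_0$ be the essential infimum of
$$\{t:\ a(t)>0,\ F((t,\infty])>0\}.$$

Suppose this set has positive measure. Spreads are at most $\bar a/r$. By Proposition 1, $F((t,t+\bar\tau])>0$ for almost every $t$ in the set. For each $\varepsilon>0$, some date in $(t_0,t_0+\bar\tau+\varepsilon]$ therefore minimizes (4). No effort is exerted before $t_0$, so the equilibrium value of $L/r$ is at least
$$(1-e^{-rt_0})\frac{\beta\bar a}r+e^{-rt_0}e^{-r(\bar\tau+\varepsilon)}(c+\ell_*).$$

If the set is null, no effort is exerted on the path of the cycle. Then (4) is at least $\min\{\beta\bar a/r,\ c+\ell_*\}$ at $F$-almost every date.

Combining the two cases, $\ell_*\ge\min\{\beta\bar a/r,\ e^{-r\bar\tau}(c+\ell_*)\}$. Hence
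$$L^N(r)\ge\min\Big\{\beta\bar a,\ \frac{rc}{e^{r\bar\tau}-1}\Big\}=(1+o(1))\frac{c\lambda}\Lambda.$$

**Upper bound.** Fix $\varepsilon\in(0,1/4)$ and set
$$\underline L=(1+4\varepsilon)\frac{c\lambda}\Lambda,\qquad \omega=r^\varepsilon,\qquad z=\frac{d-\Lambda^{-2}}\omega,\qquad \Gamma(d)=\underline L+8cr\cosh z.$$
The state is a pair $(d,L)$, consisting of a promised normalized shortfall and a promised loss. Breakdown has the pair $(\bar a,\beta\bar a)$. All other states will lie in
$$\mathcal W=\{(d,L):\ -2\Lambda^3\le\Gamma'(d)\le3,\ \ \Gamma(d)\le L\le3\underline L\}.$$
On $\mathcal W$ we have $|z|=O(\Lambda)$, so $d\sim\Lambda^{-2}$. Also, $\Gamma(d)-\underline L=O(\omega\Lambda^3)=o(\underline L)$.

Play proceeds in steps, with full effort during each. An inspection is due, surely or at random, only at the end of a step. Use the first of the following rules that applies. All estimates are uniform on $\mathcal W$, and $r$ is small.

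*Short step.* This applies if $\Gamma'(d)\le-\Lambda^3$, or $\Gamma'(d)\ge2$, or $L\ge2\underline L$. The principal inspects after time $\tau(0)$. After either result, the state becomes
$$(d',L')=\big(e^{r\tau(0)}d,\ e^{r\tau(0)}L-rc\big).$$
Here $L'\le L$, because $\underline L\to0$. It remains to check the floor $\Gamma$.

- If $\Gamma'(d)\le-\Lambda^3$, then $\Gamma(d')\le\Gamma(d)-(1-o(1))r\tau(0)\Lambda\le L'$.
- If $L\ge2\underline L$ and $\Gamma'(d)<2$, then $\Gamma(d')=(1+o(1))\underline L\le L'$.
- If $\Gamma'(d)\ge2$, the inspection is followed by a lottery. It triggers breakdown with odds $\chi=2cr/\bar a$, and otherwise moves the state to
$$(d'',L'')=\big(d'-\chi(\bar a-d'),\ L'-\chi(\beta\bar a-L')\big).$$
The lottery has mean $(d',L')$. Since $d-d''=(2+o(1))cr$, we get $\Gamma(d'')\le\Gamma(d)-(4-o(1))cr\le L-3cr\le L''$.

*Long step.* This applies if $|z|<2$. Let $\sigma=\omega/\Lambda$ and $\tau=\tau(\sigma)\sim(1-\varepsilon)\Lambda/\lambda$. The principal inspects after time $\tau$. If $x$ is the reputation just before the inspection and $\theta'$ is the result, the state becomes
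$$\big(e^{r\tau}d+\sigma(x-\theta'),\ \ e^{r\tau}L-rc\big).$$
The variable $z$ moves by $o(1)$, so $\Gamma$ moves by $o(r)$. The promised loss rises by at least $r(\underline L\tau-c)$, and $\underline L\tau\to(1+4\varepsilon)(1-\varepsilon)c>c$. The floor is therefore respected.

*Random step.* This applies otherwise. After one unit of time, the principal inspects with probability $P=r^{1/4}$. Set
$$\sigma=\frac{ke^{r+\lambda}}{\lambda g}\,r^{3/4},\qquad d_I=e^rd-\frac{\omega\operatorname{sgn}z}{\cosh z},\qquad d_N=e^rd+\frac P{1-P}\,\frac{\omega\operatorname{sgn}z}{\cosh z}.$$
Without an inspection, the state becomes $(d_N,e^rL)$. After result $\theta'$, it becomes
$$d^{\theta'}=d_I+\sigma(x-\theta'),\qquad L^{\theta'}=e^rL-rc+\Gamma(d^{\theta'})-\hat{\mathbb E}\,\Gamma(d^{\theta'}).$$
Four estimates verify the floor.

1. The drift from $d$ to $e^rd$ raises $\Gamma$ by at most $O(r/\Lambda^2)$, since $\Gamma'$ is bounded above.
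2. The outward shift in $d_N$ raises $\Gamma$ by $O(rP)$.
3. The inward shift in $d_I$ lowers $\cosh z$ by at least $\sinh(|z|-1)/\cosh z\ge\sinh1/\cosh2>1/4$. It thus lowers $\Gamma$ by at least $2cr$.
4. The mean-zero term $\sigma(x-\theta')$ raises the expectation of $\Gamma$ by $O(\sigma^2\Lambda^3/\omega)=o(r)$.

By 1 and 2, $\Gamma(d_N)\le\Gamma(d)+r\underline L\le e^rL$. By 1, 3 and 4, $\hat{\mathbb E}\,\Gamma(d^{\theta'})\le\Gamma(d)-2cr+o(r)\le e^rL-rc$. Hence $L^{\theta'}\ge\Gamma(d^{\theta'})$.

*The state stays in $\mathcal W$.* Long and random steps start from $L<2\underline L$ and change $L$ by $o(\underline L)$. They also start from $-\Lambda^3<\Gamma'<2$ and move $z$ by at most $1/\cosh z+o(1)$, which changes $\Gamma'$ by $o(1+|\Gamma'|)$. Short steps do not raise $L$. They move $d$ by $O(r)$, to the left if $\Gamma'\ge2$ and to the right otherwise.

*Equilibrium.* In each step, $d$ equals the discounted expectation of its successor. The promise $L$ equals the discounted expectation of its successor plus $rc$ times the discounted indicator of an inspection. In a random step, this holds for each of the principal's two choices. Promises are bounded and step lengths are bounded below, so they are the true values.

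The spread in each step is $\sigma/r\ge0$, with $\sigma=0$ in a short step. In short and long steps, $\lambda D_t\ge k$ by the definition of $\tau(\cdot)$. In a random step, $D_t\ge e^{-(r+\lambda)}Pg\sigma/r=k/\lambda$. Full effort is therefore optimal.

The principal is indifferent at every random step. If she inspects off schedule or omits a sure inspection, play moves to breakdown. Evaluated at the start of that step, her loss is then at least $(1-o(1))\beta\bar a>3\underline L$, so the deviation is unprofitable. She cannot postpone forever without being detected, because $L$ grows along the no-inspection path until a sure inspection is due.

Starting from $d=\Lambda^{-2}$ and $L=\underline L+8cr$ gives $\limsup_{r\to0}L^N(r)\Lambda\le(1+4\varepsilon)c\lambda$. Let $\varepsilon\to0$. ∎

### A.7 Proof of Theorem 4

Let
$$h(x)=\int_0^\infty e^{-rt}u\big(\bar a+(x-\bar a)e^{-\lambda t}\big)dt,\qquad I_r(x)=xh(1)+(1-x)h(0)-h(x).$$
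The benchmark payoff is $h(\theta_0)$. The function $h$ is convex and satisfies $rh=u+\lambda(\bar a-x)h'$. The function $I_r$ is concave, vanishes at 0 and 1, and is Lipschitz uniformly in $r$. As $r\to0$, $\lambda h'(0)\to b$ and $I_r(\bar a)\to I$.

Tracking $e^{-rt}h(x_t)$ along any policy with $N<\infty$ gives
$$\frac Lr=\mathbb E\int_0^\infty e^{-rt}\lambda h'(x_t)(\bar a-a_t)\,dt+\mathbb E\sum_{n\ge1}e^{-rT_n}\big(c-I_r(x_{T_n-})\big).\tag{11}$$

**Lower bound.** For small $r$, $c\min\{\bar a,1-\bar a\}\ge I_r(\bar a)$. For $x\le\bar a$, concavity of $I_r$ and the definition of $w$ give
$$I_r(x)-I_r(\bar a)\le I_r(\bar a)\frac{\bar a-x}{1-\bar a},\qquad 1-w(x)\ge\frac{\bar a-x}{\bar a}.$$
The inequality $c(1-\bar a)\ge I_r(\bar a)$ is equivalent to $I_r(\bar a)/(1-\bar a)\le(c-I_r(\bar a))/\bar a$. Hence
$$c-I_r(x)\ge\big(c-I_r(\bar a)\big)w(x).$$
The case $x\ge\bar a$ is symmetric and uses $c\bar a\ge I_r(\bar a)$.

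By convexity, $h'(x)\ge h'(0)>0$. Both terms in (11) are thus nonnegative, which confirms that the benchmark is optimal with contractible effort. The agent's incentives do not depend on $u$. Lemma 1, with coefficients arbitrarily close to $b$ and $c-I$, now gives the lower bound.

**Upper bound.** Under the score policy, effort is withheld only in breakdown, whose discounted probability is $d_0/\bar a$. Entering breakdown at reputation $x$ costs
$$h(x)-\int_0^\infty e^{-rt}u(xe^{-\lambda t})\,dt=\frac{b\bar a}r+O(1).$$
The first term of (11) therefore contributes $(b+o(1))d_0$ to $L$.

Under rule (a), $\mathbb E[\delta\,|x_{T-}-\bar a|]\le\mathbb E[\delta]\,(m+r)/(m+r+\lambda)$, and $m\to0$ uniformly. These inspections contribute at most $(c-I+o(1))rN_1$. Since $I_r\ge0$, the remaining ones contribute at most $c\,rN_2$. Lemma 2 gives
$$L\le(1+o(1))\Big(b\,d_0+\frac{4(c-I)M^2v\,r}{3d_0^2}\Big).$$
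At the stated $d_0$, the bracket equals $\big(9b^2(c-I)M^2v\,r\big)^{1/3}$. ∎
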